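\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage{cleveref}

\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{procedure}{Procedure}
\Crefname{claim}{Claim}{Claims}
\Crefname{procedure}{Procedure}{Procedures}
\newcommand{\cl}{\operatorname{cl}}

\title{Counting and Listing Stable Outcomes\\ under Substitutable Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Path independent choice guarantees that a two-sided market has a stable
outcome. We determine how many such outcomes there can be, and how hard it is
to find all of them, up to subexponential factors. For a market with $m$
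contracts, both answers are $\varphi^m$, where $\varphi$ is the golden ratio.
Finding them remains this hard when there are at most three. Even in
many-to-one markets with preference lists of bounded length, the stable
matchings cannot be listed in output-polynomial time unless
$\mathrm P=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

An outcome of a two-sided market is stable if nobody wants to drop a contract
and no firm and worker want to add one. A market may have many stable outcomes.
Deferred acceptance finds the best one for either side, but a designer with any
other objective has to look among the rest. Two questions follow. How many
stable outcomes can there be? How much work does it take to list them?

For the marriage model, the first question goes back to \cite{Knuth1976}. With
$n$ agents on each side, the maximum grows exponentially
\citep{KarlinEtAl2018,PalmerPalvolgyi2022}, at a rate known only to lie between
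$2.28$ \citep{IrvingLeather1986} and $2.999$ \citep{KawarabayashiEtAl2026}. In
terms of the number $m$ of pairs that occur in stable matchings, \cite{Xu2026}
gives the sharp bound $2^{m/4}$. The second question has a satisfactory answer:
the stable marriages can be listed in polynomial time per matching
\citep{Gusfield1987}.

The theory of stability extends well beyond marriage. Suppose each agent selects
a set of contracts according to a choice function. If these functions are path
independent, then stable outcomes exist and form a lattice
\citep{Roth1984,Blair1988,Fleiner2003}.\footnote{These are the choice functions
induced by strict substitutable preferences over sets of contracts.} Much less
is known about our two questions at this level of generality. For the first,
with $m$ contracts, we know of nothing in the literature that improves on the
elementary rates $3^{m/3}$ from below and $2^m$ from above. For the second, the
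closest work is the following.
\begin{itemize}
\item \cite{MartinezEtAl2004} propose an algorithm for computing all stable
  matchings under substitutability alone.
\item \cite{BonifacioEtAl2022} show, with an example they credit to Xuan Zhang,
  that this algorithm can miss stable matchings. Their replacement also assumes
  size monotonicity,\footnote{This property is also known as cardinal
  monotonicity \citep{Alkan2002} or the law of aggregate demand
  \citep{HatfieldMilgrom2005}.} which leaves the general problem open.
\item \cite{EnFaenza2025} show that finding a stable matching of minimum cost
  is NP-hard. They also observe that no algorithm for these markets appears to
  be known beyond the one that finds a single stable matching.
\end{itemize}

We answer both questions on the exponential scale. Let
$\varphi=(1+\sqrt5)/2\approx1.618$. Our first result is that the largest number
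of stable outcomes with $m$ contracts is $\varphi^{m-o(m)}$ (\Cref{thm:count}).
Our second is that they can all be listed with $O(m\varphi^m)$ evaluations of
the choice functions, and that every algorithm needs $\varphi^{m-o(m)}$
evaluations (\Cref{thm:list}). This lower bound does not come from the length of
the output. It applies to markets with at most three stable outcomes, to
randomized algorithms, and to algorithms that may ask either side any yes-or-no
question at all.

The markets that attain these bounds have a simple structure. The contracts are
divided into blocks. One side goes through the blocks from first to last, and
what it takes from one block excludes part of the next. The other side does the
same from last to first. We arrange the exclusions so that each side rejects
exactly those contracts that the other would like to add.

We also give three complementary results. The first determines the growth rate
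for stable outcomes of each given size (\Cref{prop:size}). The second shows that
size monotonicity lowers the rate from $\varphi$ to $3^{1/3}\approx1.442$
(\Cref{prop:sm}). The third concerns ordinary many-to-one markets in which each
agent has at most three potential partners. There, deciding whether any stable
matching exists besides the two found by deferred acceptance is NP-complete
(\Cref{thm:np}).\footnote{Hardness of optimization does not imply this. Several
optimization problems over stable marriages are NP-hard although listing stable
marriages is easy.}

\Cref{sec:def} contains the model. \Cref{sec:count} counts stable outcomes, and
\Cref{sec:size} considers restrictions on size. \Cref{sec:list} is about listing
them. \Cref{sec:disc} describes what remains open. The proofs are collected in
\Cref{apx}.

\section{Definitions}
\label{sec:def}

Let $X$ be a set of $m$ \textbf{contracts}. We write $Y+x$ for $Y\cup\{x\}$ and
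$[k]$ for $\{1,\dots,k\}$. A function between sets of sets is
\textbf{monotonic} if it preserves inclusion.

A \textbf{choice function} $C$ assigns to each $Y\subseteq X$ a set
$C(Y)\subseteq Y$. Consider the following conditions on all pairs
$Y\subseteq Y'$.
\begin{itemize}
\item \textbf{Substitutes}: $C(Y')\cap Y\subseteq C(Y)$.
\item \textbf{Consistency}: if $C(Y')\subseteq Y$, then $C(Y)=C(Y')$.
\item \textbf{Size monotonicity}: $|C(Y)|\le|C(Y')|$.
\end{itemize}
We call $C$ \textbf{path independent} if it satisfies the first
two.\footnote{This agrees with the definition of \cite{Plott1973}, as shown by
\cite{AizermanMalishevski1981}.}

Each contract names one firm and one worker, and each agent has a path
independent choice function over the contracts that name that agent. Let
$C_F(Y)$ be the union of the firms' choices from $Y$, and let $C_W(Y)$ be the
union of the workers' choices. Both functions are path independent. Conversely,
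any two path independent functions arise in this way from a single firm and a
single worker. So we define a \textbf{market} to be a pair $(C_F,C_W)$ of path
independent choice functions on $X$.

A set $S\subseteq X$ is \textbf{acceptable} for $C$ if $C(S)=S$. The contracts
\textbf{desired} at $S$ are
\[
  D(S)=\{x\in X\setminus S: x\in C(S+x)\}.
\]
We write $D_F$ and $D_W$ for the two sides. A set $S$ is a \textbf{stable
outcome} if it is acceptable for both sides and
$D_F(S)\cap D_W(S)=\emptyset$.\footnote{This is pairwise stability. Under
substitutes, allowing blocks by several contracts, as in
\cite{HatfieldKominers2017}, gives the same outcomes.} Let $f(m)$ be the largest
number of stable outcomes in a market with $m$ contracts.

\begin{remark}\label{rmk:pad}
We can add to any market a contract that both sides always reject, or one that
both sides always choose, leaving all other choices as they were. Neither
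operation changes the number of stable outcomes. The second increases the size
of each by one.
\end{remark}

\section{Path Independence and the Number of Stable Outcomes}
\label{sec:count}

We proceed in three steps. We first bound $f(m)$ from above. We then describe a
class of choice functions for which stability is easy to check. Finally, we find
a market in this class that nearly attains the bound.

\subsection{An Upper Bound}

An acceptable set and the contracts desired at it determine all of the menus
from which that set is chosen.

\begin{claim}\label{cl:interval}
Let $C$ be path independent and let $S$ be acceptable. Then $C(Y)=S$ if and only
if $S\subseteq Y\subseteq X\setminus D(S)$. Consequently,
\[
  \sum_{S\text{ acceptable}}\varphi^{-|S|-2|D(S)|}=1.
\]
\end{claim}

\Cref{cl:interval} is known. It is an instance of the identity by which
\cite{ArdilaManeva2009} characterize convex geometries. It says that few
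acceptable sets can leave little to be desired. A stable outcome must leave
little to be desired for at least one side, since $S$, $D_F(S)$, and $D_W(S)$
are disjoint.\footnote{The golden ratio arises in a similar way in the bound of
\cite{FominVillanger2012} on the number of minimal separators of a graph. They
count each separator from its smaller side.}

\begin{claim}\label{cl:upper}
Every market has at most $\varphi^m$ stable outcomes.
\end{claim}

\subsection{Choosing in Sequence}

A function $E:2^X\to2^X$ is an \textbf{acyclic exclusion} if it is monotonic and
there is an ordering of $X$ such that, for each $x$, whether $x\in E(P)$ depends
only on the elements of $P$ that precede $x$. For each $Y\subseteq X$, the
equation
\[
  P=Y\cup E(P)
\]
then has a unique solution, which we obtain by going through the contracts in
order. Denote it by $\cl_E(Y)$. The choice function \textbf{induced by} $E$ is
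\[
  C_E(Y)=Y\setminus E(\cl_E(Y)).
\]
Thus $C_E$ takes each available contract in turn unless it has been excluded.
The contracts taken or excluded so far determine the later
exclusions.\footnote{This is a nested lexicographic composition in the sense of
\cite{HoranManjunath2022}. They show that few exclusion functions preserve path
independence for all responsive components. Each of our components simply takes
one given contract if it can, which leaves room for many more.}

\begin{claim}\label{cl:pi}
If $E$ is an acyclic exclusion, then $C_E$ is path independent.
\end{claim}

When both sides choose in this way, stability reduces to a pair of equations.
The two sides need not use the same ordering.

\begin{claim}\label{cl:stable}
Let $E$ and $G$ be acyclic exclusions. A set $S$ is stable in the market
$(C_E,C_G)$ if and only if there are $L,R\subseteq X$ such that
\[
  S=X\setminus(L\cup R),\qquad L=E(S\cup L),\qquad R=G(S\cup R).
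\]
\end{claim}

\subsection{Choosing in Opposite Orders}
\label{sec:opposite}

Fix integers $r\ge2$ and $k\ge2a\ge0$. Let $X=[r]\times[k]$, and call
$\{j\}\times[k]$ the $j^{\text{th}}$ \textbf{block}. For $P\subseteq X$, let
$P_j=\{c\in[k]:(j,c)\in P\}$.

We would like the positions \emph{missing} from one block to be excluded from
the next. That rule is not monotonic. However, we need it only when exactly $a$
positions are missing, and distinct sets of the same size are never nested. So
the rule has a monotonic extension. For $T\subseteq[k]$, let
\[
  e(T)=\begin{cases}
    \emptyset & \text{if }|T|<k-a,\\
    [k]\setminus T & \text{if }|T|=k-a,\\
    [k] & \text{if }|T|>k-a.
  \end{cases}
\]
The firm applies $e$ forward and the worker applies it backward. That is,
$E(P)_1=G(P)_r=\emptyset$ and, for each $j<r$,
\[
  E(P)_{j+1}=e(P_j)\qquad\text{and}\qquad G(P)_j=e(P_{j+1}).
\]
Both $E$ and $G$ are acyclic exclusions.

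Let $\Omega$ be the set of sequences $\omega=(A_1,\dots,A_{r-1})$ of
$a$-element subsets of $[k]$ in which consecutive terms are disjoint. Setting
$A_0=A_r=\emptyset$, define $L^\omega$, $R^\omega$, and $S^\omega$ by
\[
  L^\omega_j=A_{j-1},\qquad R^\omega_j=A_j,\qquad
  S^\omega=X\setminus(L^\omega\cup R^\omega).
\]
A sequence $\omega$ can be recovered from $S^\omega$ by reading the blocks from
either end.\footnote{\cite{GarganoEtAl1993} use chains of blocks that can be
read from both ends to meet two combinatorial requirements at the rate permitted
by one. We borrow this idea.}

\begin{claim}\label{cl:chain}
For each $\omega\in\Omega$, we have $E(X\setminus R^\omega)=L^\omega$ and
$G(X\setminus L^\omega)=R^\omega$. The sets $S^\omega$ are distinct stable
outcomes of $(C_E,C_G)$, and $|\Omega|\ge\binom{k-a}{a}^{r-1}$.
\end{claim}

\begin{example}
Let $r=k=3$, $a=1$, and $\omega=(\{1\},\{2\})$. The three blocks of $S^\omega$
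are $\{2,3\}$, $\{3\}$, and $\{1,3\}$. The firm misses position 1 in the first
block, so it excludes position 1 from the second. There it misses position 2,
which it excludes from the third. The worker misses position 2 in the third
block and then position 1 in the second. So the worker excludes the two
contracts that the firm misses, and conversely.
\end{example}

The numbers $\binom{k-a}{a}$ sum to a Fibonacci number. With long blocks and the
best value of $a$, \Cref{cl:chain} therefore matches \Cref{cl:upper}.

\begin{theorem}\label{thm:count}
$\varphi^{\,m-O(\sqrt{m\log m})}\le f(m)\le\varphi^m$. In particular,
$f(m)^{1/m}\to\varphi$.
\end{theorem}

\section{Restrictions on Size}
\label{sec:size}

We now ask how \Cref{thm:count} changes if we fix the size of the outcomes, or
if we restrict how the size of a choice responds to the menu.

\subsection{Outcomes of a Given Size}

Let $f(m,s)$ be the largest number of stable outcomes of size $s$ in a market
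with $m$ contracts. Varying $a$ gives the correct growth rate for every $s$.

\begin{proposition}\label{prop:size}
Let $0\le s\le m$ and $d=\lfloor(m-s)/2\rfloor$. Then, uniformly in $s$,
\[
  \binom{s+d}{s}\,2^{-O(\sqrt m\log m)}\le f(m,s)\le2\binom{s+d}{s}.
\]
\end{proposition}

\subsection{Size Monotonic Choice}

In our construction, one additional contract can exclude a whole block, in
violation of size monotonicity. Some violation is unavoidable. The following is
a consequence of the lattice structure found by \cite{Alkan2002} and
\cite{Fleiner2003}.

\begin{proposition}\label{prop:sm}
If both sides are size monotonic, then there are at most $3^{m/3}$ stable
outcomes. This bound is attained whenever $3$ divides $m$.
\end{proposition}

\section{Listing the Stable Outcomes}
\label{sec:list}

A path independent choice function need not have a short description. We
therefore begin by counting \textbf{evaluations}, each of which reveals $C_F(Y)$
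or $C_W(Y)$ for one set $Y$. In \Cref{sec:small} we turn to markets that are
given explicitly.

\subsection{A Search Procedure}

Call an acceptable set $S$ \textbf{light} if $|S|+2|D(S)|\le m$. Every stable
outcome is light for at least one side. So it is enough to list the light sets
of each side and test them for stability.

\begin{procedure}\label{proc:search}
Fix a path independent $C$ and an ordering of $X$. A node of the search is a
pair $(I,O)$ of sets of contracts that have been kept and removed, respectively.
Start at $(\emptyset,\emptyset)$. At $(I,O)$, evaluate $C(X\setminus O)$. If it
equals $I$, report $I$. Otherwise, let $x$ be the first contract in
$C(X\setminus O)\setminus I$. The children of the node are $(I+x,O)$ and
$(I,O+x)$. Visit each child $(I',O')$ for which $|I'|+2|O'|\le m$.
\end{procedure}

\begin{claim}\label{cl:search}
\Cref{proc:search} reports each light set exactly once, reports nothing else,
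and makes at most $\varphi^{m+2}$ evaluations.
\end{claim}

\subsection{Hiding a Stable Outcome}

One might hope for a procedure that finishes quickly whenever there are few
stable outcomes. To rule this out, we add two contracts to the market of
\Cref{sec:opposite}. We use them to eliminate unwanted stable outcomes, while
giving each side a private veto over every $S^\omega$.

\begin{claim}\label{cl:hide}
Suppose $a\ge1$. On a set of $rk+2$ contracts, there are path independent choice
functions $C_F^{\mathcal A}$ and $C_W^{\mathcal B}$, indexed by
$\mathcal A,\mathcal B\subseteq\Omega$, such that the market
$(C_F^{\mathcal A},C_W^{\mathcal B})$ has exactly $2+|\mathcal A\cap\mathcal B|$
stable outcomes.
\end{claim}

Detecting a third stable outcome thus amounts to deciding whether two privately
held subsets of $\Omega$ intersect. This shows that the exponential rate of
\Cref{proc:search} cannot be improved.

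\begin{theorem}\label{thm:list}
\leavevmode
\begin{enumerate}
\item The stable outcomes of any market can be listed with $O(m\varphi^m)$
  evaluations, polynomial time per evaluation, and polynomial space.
\item Any algorithm that distinguishes markets with two stable outcomes from
  markets with three, with probability at least $2/3$, makes
  $\varphi^{\,m-O(\sqrt{m\log m})}$ evaluations in the worst case. The same
  bound holds if it may instead ask arbitrary yes-or-no questions, each about
  the choice function of one side.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:cost}
The same upper and lower bounds hold for finding a stable outcome of minimum
total cost, even if each contract has a known cost in $\{-1,0,1\}$.
\end{remark}

\subsection{Short Preference Lists}
\label{sec:small}

The agents in \Cref{cl:hide} have complicated choice functions. Listing is also
hard when every agent is simple. A market is \textbf{small} if each firm and
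worker share at most one contract, each worker ranks two firms and chooses the
better available one, and each firm has at most three potential workers. Such a
market is many-to-one, and each agent is described by a table of constant size.

\begin{theorem}\label{thm:np}
Deciding whether a small market has at least three stable outcomes is
NP-complete. Hence, unless $\mathrm P=\mathrm{NP}$, no algorithm lists the
stable outcomes of small markets in time polynomial in the combined length of
its input and output.
\end{theorem}

In particular, unless $\mathrm P=\mathrm{NP}$, no repair of the algorithm of
\cite{MartinezEtAl2004} can get by with polynomially many runs of deferred
acceptance per stable matching.

\section{Discussion}
\label{sec:disc}

We have measured a market by its number of contracts. Our upper bounds hold
however those contracts are distributed among the agents. The matching lower
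bounds use many contracts between the same two agents. If each pair can sign
only one contract, the upper bounds and \Cref{thm:np} still apply, but we do not
know the exact growth rate. In particular, our results do not settle Knuth's
question for the marriage model.

We have also left open the size of the subexponential factor in
\Cref{thm:count}. Our construction loses a polynomial factor in each block
because it fixes the number of missing positions, and it loses an exponential
factor in the block length at the two ends. Fixing that number is what
reconciles the exclusions with substitutes. It would be interesting to know
whether some such loss is necessary, or whether $f(m)$ is within a polynomial
factor of $\varphi^m$.

\appendix
\section{Proofs}
\label{apx}

\subsection{Proofs From Section \ref{sec:count}}

\begin{proof}[Proof of \Cref{cl:interval}]
Suppose $C(Y)=S$. Then $S\subseteq Y$. For each $x\in Y\setminus S$, consistency
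gives $C(S+x)=S$, so $x\notin D(S)$.

Conversely, suppose $S\subseteq Y\subseteq X\setminus D(S)$. Each
$x\in Y\setminus S$ is rejected from $S+x$ and hence, by substitutes, from $Y$.
So $C(Y)\subseteq S\subseteq Y$, and consistency gives $C(Y)=C(S)=S$.

Now form $Y$ by including each contract independently with probability
$\varphi^{-1}$. Since $1-\varphi^{-1}=\varphi^{-2}$, the probability that
$C(Y)=S$ is $\varphi^{-|S|-2|D(S)|}$. By consistency, $C(Y)$ is always
acceptable. So these probabilities sum to one.
\end{proof}

\begin{proof}[Proof of \Cref{cl:upper}]
If $S$ is stable, then
\begin{equation}\label{eq:disjoint}
  |S|+|D_F(S)|+|D_W(S)|\le m.
\end{equation}
By the inequality of arithmetic and geometric means,
\[
  \varphi^{-m}\le\varphi^{-|S|-|D_F(S)|-|D_W(S)|}
  \le\tfrac12\left(\varphi^{-|S|-2|D_F(S)|}+\varphi^{-|S|-2|D_W(S)|}\right).
\]
By \Cref{cl:interval}, the sum of the right side over all stable $S$ is at most
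one.
\end{proof}

\begin{proof}[Proof of \Cref{cl:pi}]
Let $Y\subseteq Y'$.

\noindent\textbf{Substitutes:} Since $E$ is monotonic, induction along the
ordering gives $\cl_E(Y)\subseteq\cl_E(Y')$. So
$E(\cl_E(Y))\subseteq E(\cl_E(Y'))$, and any contract rejected from $Y$ is
rejected from $Y'$.

\noindent\textbf{Consistency:} Let $P=\cl_E(Y')$ and suppose
$Y'\setminus E(P)\subseteq Y$. Then $Y\cup E(P)=Y'\cup E(P)=P$. By uniqueness,
$\cl_E(Y)=P$. Thus $C_E(Y)=Y\setminus E(P)=Y'\setminus E(P)=C_E(Y')$.
\end{proof}

\begin{proof}[Proof of \Cref{cl:stable}]
Fix $S$. A set $L$ satisfies $L=E(S\cup L)$ if and only if $L=E(\cl_E(S))$.
Indeed, either equation implies that $S\cup L=\cl_E(S)$, which gives the other.
Similarly, the only solution of $R=G(S\cup R)$ is $R=G(\cl_G(S))$. Take these
$L$ and $R$.

The set $S$ is acceptable for both sides if and only if it is disjoint from
$L\cup R$. For $x\notin S$, the sets $\cl_E(S+x)$ and $\cl_E(S)$ agree on the
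contracts that precede $x$ in the ordering for $E$. So $x\in C_E(S+x)$ if and
only if $x\notin L$. Likewise, $x\in C_G(S+x)$ if and only if $x\notin R$. Thus
no contract is desired by both sides if and only if
$X\setminus S\subseteq L\cup R$. Together, these two conditions say that
$S=X\setminus(L\cup R)$.
\end{proof}

\begin{proof}[Proof of \Cref{cl:chain}]
For each $j<r$,
\[
  (X\setminus R^\omega)_j=(X\setminus L^\omega)_{j+1}=[k]\setminus A_j.
\]
This set has $k-a$ elements, so $e$ maps it to
$A_j=L^\omega_{j+1}=R^\omega_j$. Since $L^\omega_1=R^\omega_r=\emptyset$, the
two equations follow.

Consecutive terms of $\omega$ are disjoint, so $L^\omega\cap R^\omega=\emptyset$.
Hence $S^\omega\cup L^\omega=X\setminus R^\omega$ and
$S^\omega\cup R^\omega=X\setminus L^\omega$. By \Cref{cl:stable}, $S^\omega$ is
stable. It determines $\omega$ through the recursion
$A_j=[k]\setminus(S^\omega_j\cup A_{j-1})$. Finally,
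\[
  |\Omega|=\binom ka\binom{k-a}{a}^{r-2}\ge\binom{k-a}{a}^{r-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \Cref{thm:count}]
The upper bound is \Cref{cl:upper}. For the lower bound, let $m$ be large and set
$k=\lceil\sqrt{m\log m}\,\rceil$ and $r=\lfloor(m-2)/k\rfloor$.\footnote{We leave
two contracts to spare for the proof of \Cref{thm:list}.} The sum
$\sum_{0\le a\le k/2}\binom{k-a}{a}$ has at most $k$ terms. It equals the
Fibonacci number $F_{k+1}$, which is at least $\varphi^{k-1}$. So there is
$a\le k/2$ with $\binom{k-a}{a}\ge\varphi^{k-1}/k$, and $a\ge1$ because $k$ is
large. Since $k(r-1)\ge m-2-2k$ and $r-1\le m/k$, \Cref{cl:chain} gives
\begin{equation}\label{eq:omega}
  |\Omega|\ge\varphi^{k(r-1)}(\varphi k)^{-(r-1)}
  \ge\varphi^{m-2-2k}(\varphi k)^{-m/k}
  =\varphi^{\,m-O(\sqrt{m\log m})}.
\end{equation}
By \Cref{cl:pi,cl:chain}, there is a market with $rk\le m$ contracts and at
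least $|\Omega|$ stable outcomes. \Cref{rmk:pad} brings the number of contracts
to $m$.
\end{proof}

\subsection{Proofs From Section \ref{sec:size}}

\begin{proof}[Proof of \Cref{prop:size}]
We prove the upper bound first.

\noindent\textbf{Upper bound:} By \eqref{eq:disjoint}, a stable outcome of size
$s$ has $|D(S)|\le d$ for at least one side. Fix a side. It suffices to show that
at most $\binom{s+d}{s}$ acceptable sets have $|S|=s$ and $|D(S)|\le d$. These
sets are light, so \Cref{proc:search} reports them. The proof of
\Cref{cl:search} below, which does not use this proposition, shows that the path
to each of them keeps $s$ contracts and removes at most $d$. Record the path as
a word in the letters ``keep'' and ``remove.'' None of these words is a prefix
of another. So they remain distinct when we append copies of ``remove'' until
each has length $s+d$. There are $\binom{s+d}{s}$ possible results.

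\noindent\textbf{Lower bound:} Let $m\ge2$, $r=\lceil\sqrt m\,\rceil$, and
$a=\lfloor d/r\rfloor$, so that $2a\le\sqrt m$. If $s<2a$, then
$\binom{s+d}{s}\le m^{\sqrt m}$, and a market with one stable outcome of size $s$
suffices.

Otherwise, let $b=\lfloor(s-2a)/r\rfloor$ and $k=2a+b$. Each $S^\omega$ contains
$rb+2a\le s$ contracts and omits $2a(r-1)\le m-s$. By \Cref{cl:chain} and
\Cref{rmk:pad},
\[
  f(m,s)\ge\binom{a+b}{a}^{r-1}
  \ge(a+b+1)^{-(r-1)}\binom{(r-1)(a+b)}{(r-1)a}.
\]
The second inequality follows from the standard bounds
$2^{nH(j/n)}/(n+1)\le\binom nj\le2^{nH(j/n)}$, where $H$ is the binary entropy,
and is trivial if $a+b=0$. Both $s-(r-1)b$ and $d-(r-1)a$ are nonnegative and
$O(\sqrt m)$. If $p+q<m$, increasing $p$ or $q$ by one multiplies
$\binom{p+q}{p}$ by at most $m$. So the last binomial coefficient in the display
is at least $\binom{s+d}{s}m^{-O(\sqrt m)}$.
\end{proof}

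\begin{proof}[Proof of \Cref{prop:sm}]
Write $T\succeq S$ if $C_F(S\cup T)=T$, and let $\chi_S$ be the indicator vector
of $S$. We use the following result of \cite{Alkan2002} and \cite{Fleiner2003}.
If both sides are path independent and size monotonic, then the stable outcomes
all have the same size, they form a distributive lattice under $\succeq$, and
\[
  \chi_S+\chi_T=\chi_{S\vee T}+\chi_{S\wedge T}.
\]

By Birkhoff's representation theorem, we can identify the stable outcomes with
the order ideals of a finite poset. The displayed identity implies that adding
an element $\rho$ of the poset to an ideal changes $\chi$ by a vector $v_\rho$
that depends only on $\rho$. So, if $S_0$ is the least stable outcome, every
stable $S$ has $\chi_S=\chi_{S_0}+\sum_\rho v_\rho$, where the sum is over the
ideal of $S$.

Take a maximal chain $S_0\prec S_1\prec\dots\prec S_\ell$. Each $v_\rho$ occurs
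as the difference at one of its steps. If $h<i<j$, path independence gives
$C_F(S_h\cup S_i\cup S_j)=S_j$. So, by substitutes, each $x\in S_h\cap S_j$
belongs to $C_F(S_h\cup S_i)=S_i$. Thus a contract that leaves never returns.

At each step, equally many contracts leave and enter. Pair them arbitrarily, and
call each entering contract the successor of its partner. Following successors
from the contracts in $S_0$ partitions $S_0\cup\dots\cup S_\ell$ into classes.
On each class, $\chi_{S_0}$ sums to one and every $v_\rho$ sums to zero. Outside
the classes, all of these vectors vanish. Hence every stable outcome consists of
exactly one contract from each class. If the classes have sizes $n_1,n_2,\dots$,
the number of stable outcomes is at most
$\prod_in_i\le\prod_i3^{n_i/3}\le3^{m/3}$.

For equality, take $m/3$ disjoint pairs of a firm and a worker. Give each pair
three contracts that its members rank in opposite orders, and let each agent
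choose the best available contract. Every selection of one contract per pair is
stable.
\end{proof}

\subsection{Proofs From Section \ref{sec:list}}

\begin{proof}[Proof of \Cref{cl:search}]
By substitutes, $I\subseteq C(X\setminus O)$ at every node, so the procedure is
well defined. If it reports $I$ at $(I,O)$, then $I$ is acceptable and
$D(I)\subseteq O$ by \Cref{cl:interval}. So $I$ is light. Sets reported at
different nodes disagree on the contract at which their paths separate.

Let $S$ be light. We find a path along which $I\subseteq S$ and
$O\subseteq D(S)$. Every node on such a path satisfies $|I|+2|O|\le m$ and is
therefore visited. The inclusions hold at the start. Suppose they hold at
$(I,O)$, so that $I\subseteq S\subseteq X\setminus O$. If $C(X\setminus O)=I$,
then consistency gives $I=C(S)=S$, and $S$ is reported. Otherwise, consider the
contract $x$ that the procedure selects. If $x\in S$, move to $(I+x,O)$. If
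$x\notin S$, substitutes gives $x\in C(S+x)$. So $x\in D(S)$, and we move to
$(I,O+x)$. Each move uses a new contract, so the path ends by reporting $S$.

A node with $|I|+2|O|=j$ is determined by a sequence of ones and twos with sum
$j$. By induction, there are at most $\varphi^j$ such sequences. So the number of
evaluations is at most $\sum_{j=0}^m\varphi^j\le\varphi^{m+2}$.
\end{proof}

\begin{proof}[Proof of \Cref{cl:hide}]
We keep the notation of \Cref{sec:opposite}. Let $X^+=X\cup\{y,z\}$, where $y$
and $z$ are new contracts. Every $R^\omega$ has size $t=a(r-1)$, and
$0<t<|X|$. Also, $E(\emptyset)=\emptyset$ since $a<k$.

\noindent\textbf{The firm:} For $P\subseteq X^+$, let
\[
  E_{\mathcal A}(P)=E(P\cap X)\cup\begin{cases}
    \{y,z\} & \text{if }|X\setminus P|<t,\\
    \{y\} & \text{if }X\setminus P=R^\omega\text{ for some }\omega\in\mathcal A,\\
    \emptyset & \text{otherwise.}
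  \end{cases}
\]
This function is monotonic, because adding an element of $X$ to a set in the
second case puts it in the first. It is acyclic for the ordering that lists the
blocks forward and then $y$ and $z$. Let $C_F^{\mathcal A}$ be the choice
function that it induces.

\noindent\textbf{The worker:} For $Q\subseteq X$, let $H_{\mathcal B}(Q)$ agree
with $G(Q)$ on blocks $2,\dots,r$, and let
\[
  H_{\mathcal B}(Q)_1=\bigcup\bigl\{A_1:(A_1,\dots,A_{r-1})\in\mathcal B
  \text{ and }Q_{j+1}\supseteq[k]\setminus A_j\text{ for each }j<r\bigr\}.
\]
For $Q\subseteq X^+$, let
\[
  G_{\mathcal B}(Q)=\begin{cases}
    X & \text{if }y\in Q,\\
    H_{\mathcal B}(Q\cap X) & \text{if }y\notin Q\text{ and }z\in Q,\\
    \emptyset & \text{otherwise.}
  \end{cases}
\]
This function is monotonic. It is acyclic for the ordering that lists $y$ and
$z$ and then the blocks backward. Let $C_W^{\mathcal B}$ be the choice function
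that it induces.

By \Cref{cl:pi}, both choice functions are path independent. By
\Cref{cl:stable}, $S$ is stable if and only if there are $L$ and $R$ with
\begin{equation}\label{eq:fixed}
  S=X^+\setminus(L\cup R),\qquad L=E_{\mathcal A}(S\cup L),\qquad
  R=G_{\mathcal B}(S\cup R).
\end{equation}
In any solution, $R\subseteq X$. So each of $y$ and $z$ belongs to exactly one of
$S$ and $L$. There are three cases.
\begin{description}
\item[Case 1 ($y\in S$):] Then $R=X$, so $S\cap X=\emptyset$ and
  $L\cap X=E(L\cap X)$. Thus $L\cap X=\cl_E(\emptyset)=\emptyset$. Since $|X|>t$,
  it follows that $L=\emptyset$ and $S=\{y,z\}$. These sets do solve
  \eqref{eq:fixed}.

\item[Case 2 ($y,z\notin S$):] Then $R=\emptyset$, so $S\cup L=X^+$. Since
  $t>0$, it follows that $L=E(X)\cup\{y,z\}$ and $S=X\setminus E(X)$. These sets
  also solve \eqref{eq:fixed}.

\item[Case 3 ($y\notin S$ and $z\in S$):] Then $y\in L$ and $z\notin L$. So
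  $X\setminus(S\cup L)=R^\omega$ for some
  $\omega=(A_1,\dots,A_{r-1})\in\mathcal A$. By \Cref{cl:chain},
  $L=L^\omega+y$, and hence $S=S^\omega+z$.

  The last equation in \eqref{eq:fixed} now reads
  $R=H_{\mathcal B}(S^\omega\cup R)$. Solving it backward from block $r$ gives
  $R_j=A_j$ and $(S^\omega\cup R)_j=[k]\setminus A_{j-1}$ for each $j\ge2$. All
  terms of sequences in $\Omega$ have size $a$. So $\omega$ is the only sequence
  in $\Omega$ that satisfies the inclusions in the definition of
  $H_{\mathcal B}(S^\omega\cup R)_1$. Thus $R_1=A_1$ if $\omega\in\mathcal B$,
  and $R_1=\emptyset$ otherwise. The first equation in \eqref{eq:fixed} requires
  $R\supseteq R^\omega$. Since $A_1\ne\emptyset$, we conclude that
  $\omega\in\mathcal B$.

  Conversely, for each $\omega\in\mathcal A\cap\mathcal B$, the same
  calculations show that $S=S^\omega+z$, $L=L^\omega+y$, and $R=R^\omega$ solve
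  \eqref{eq:fixed}.
\end{description}
So the stable outcomes are $\{y,z\}$, $X\setminus E(X)$, and the distinct sets
$S^\omega+z$ for $\omega\in\mathcal A\cap\mathcal B$.
\end{proof}

\begin{proof}[Proof of \Cref{thm:list} and \Cref{rmk:cost}]
We prove the upper bound first.

\noindent\textbf{Upper bound:} By \eqref{eq:disjoint}, every stable outcome is
light for some side. Run \Cref{proc:search} depth first for each side. For each
reported set $S$, check acceptability and compute $D_F(S)$ and $D_W(S)$. This
takes at most $2(m+1)$ evaluations. Output $S$ if it is stable, except that in
the workers' search we skip the sets that are light for the firms. By
\Cref{cl:search}, each stable outcome is output once, and there are
$O(m\varphi^m)$ evaluations.

\noindent\textbf{Lower bound:} We use the following theorem of
\cite{KalyanasundaramSchnitger1992} and \cite{Razborov1992}. Suppose two parties
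hold subsets of an $N$-element set that have at most one element in common. Any
protocol with shared randomness that decides whether the subsets intersect, with
probability at least $2/3$, exchanges at least $cN$ bits in the worst case. Here
$c>0$ is an absolute constant.

Take $r$, $k$, and $a$ from the proof of \Cref{thm:count}, so that $rk+2\le m$
and \eqref{eq:omega} holds. Let the parties hold
$\mathcal A,\mathcal B\subseteq\Omega$ with $|\mathcal A\cap\mathcal B|\le1$. The
first can compute $C_F^{\mathcal A}$ and the second can compute
$C_W^{\mathcal B}$, each extended to $m$ contracts by \Cref{rmk:pad}. They can
simulate an algorithm on this market by announcing the answers to its questions.
An evaluation costs $m$ bits and a yes-or-no question costs one. By
\Cref{cl:hide}, the market has three stable outcomes if their sets intersect and
two otherwise. So the algorithm needs at least
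$c|\Omega|/m\ge\varphi^{\,m-O(\sqrt{m\log m})}$ evaluations or questions.

\noindent\textbf{Minimum cost:} The upper bound follows by listing the stable
outcomes. For the lower bound, give $y$ cost $1$, give $z$ cost $-1$, and give
every other contract cost $0$. The outcomes in Cases 1 and 2 of the proof of
\Cref{cl:hide} cost $0$, and those in Case 3 cost $-1$. So a stable outcome of
minimum cost reveals whether $\mathcal A$ and $\mathcal B$ intersect.
\end{proof}

\begin{proof}[Proof of \Cref{thm:np}]
Stability can be checked in polynomial time, so the problem is in NP. For
hardness, we represent monotone networks by markets and then reduce from
satisfiability.

\noindent\textbf{From networks to markets:} Consider a directed multigraph
without loops in which each vertex is a gate of one of three kinds. An
\textsc{and} gate or an \textsc{or} gate has two incoming arcs and one outgoing
arc. A \textsc{copy} gate has one incoming arc and two outgoing arcs. Directed
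cycles are allowed. A labeling of the arcs by $0$ and $1$ is \emph{valid} if each
arc carries the value that the gate at its tail computes from its incoming arcs.

Make each gate a firm and each arc a worker. A worker has contracts with its tail
and its head, and prefers its tail. A firm chooses all of its available incoming
workers. It then evaluates its gate, with input $1$ for each available incoming
worker and $0$ for each unavailable one. If the result is $0$, it also chooses
all of its available outgoing workers. Otherwise it chooses none of them. This
choice function is induced by an acyclic exclusion, so it is path independent.
The market is small.

In a stable outcome, every worker is employed, since its head would always take
it. Label an arc $1$ if it works for its head and $0$ if it works for its tail.
If a gate computes $1$, acceptability requires its outgoing arcs to have label
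$1$. If it computes $0$, an outgoing worker with label $1$ and the gate would
both desire their contract. So the labeling is valid. Conversely, a valid
labeling defines an outcome that is acceptable for both sides. The only workers
who desire another contract have label $1$, and their tails reject them. Thus
stable outcomes correspond bijectively to valid labelings.

\noindent\textbf{From formulas to networks:} Let $\Phi$ be a formula in
conjunctive normal form with variables $x_1,\dots,x_n$, where $n\ge1$. Replace
each literal $x_i$ by $u_i$ and each literal $\neg x_i$ by $v_i$ to obtain a
monotone formula $\Phi^+$. Let
\[
  g=\bigvee_{i=1}^n(u_i\wedge v_i)\qquad\text{and}\qquad
  h=\Phi^+\wedge\bigwedge_{i=1}^n(u_i\vee v_i),
\]
and consider the equations
\begin{equation}\label{eq:network}
  u_i=(u_i\wedge h)\vee g,\qquad v_i=(v_i\wedge h)\vee g\qquad(i\in[n]).
\end{equation}
Build an acyclic circuit of polynomial size, from our three kinds of gate, with
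one input arc for each $u_i$ and $v_i$ and one output arc for each right side.
Identify each output arc with the corresponding input arc. The valid labelings of
the resulting network correspond bijectively to the solutions of
\eqref{eq:network}.

There is exactly one solution with $g=1$, in which all variables equal $1$. There
is exactly one with $g=h=0$, in which all variables equal $0$. Every assignment
with $g=0$ and $h=1$ is a solution. These are the assignments in which
$v_i=\neg u_i$ for each $i$ and $u$ satisfies $\Phi$. So the number of stable
outcomes is two more than the number of satisfying assignments of $\Phi$.

Finally, suppose an algorithm lists stable outcomes in output-polynomial time.
Run it on this market for the polynomial number of steps that it would need if
there were only two. The formula is unsatisfiable if and only if the algorithm
halts within that time having listed exactly two outcomes. So
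$\mathrm P=\mathrm{NP}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aizerman and Malishevski(1981)]{AizermanMalishevski1981}
Aizerman, M. and A. Malishevski (1981). General theory of best variants choice:
Some aspects. \emph{IEEE Transactions on Automatic Control} 26, 1030--1040.

\bibitem[Alkan(2002)]{Alkan2002}
Alkan, A. (2002). A class of multipartner matching markets with a strong lattice
structure. \emph{Economic Theory} 19, 737--746.

\bibitem[Ardila and Maneva(2009)]{ArdilaManeva2009}
Ardila, F. and E. Maneva (2009). Pruning processes and a new characterization of
convex geometries. \emph{Discrete Mathematics} 309, 3083--3091.

\bibitem[Blair(1988)]{Blair1988}
Blair, C. (1988). The lattice structure of the set of stable matchings with
multiple partners. \emph{Mathematics of Operations Research} 13, 619--628.

\bibitem[Bonifacio et~al.(2022)]{BonifacioEtAl2022}
Bonifacio, A.~G., N. Juarez, P. Neme, and J. Oviedo (2022). Cycles to compute the
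full set of many-to-many stable matchings. \emph{Mathematical Social Sciences}
117, 20--29.

\bibitem[En and Faenza(2025)]{EnFaenza2025}
En, C. and Y. Faenza (2025). All finite lattices are stable matching lattices.
arXiv:2504.17916.

\bibitem[Fleiner(2003)]{Fleiner2003}
Fleiner, T. (2003). A fixed-point approach to stable matchings and some
applications. \emph{Mathematics of Operations Research} 28, 103--126.

\bibitem[Fomin and Villanger(2012)]{FominVillanger2012}
Fomin, F.~V. and Y. Villanger (2012). Treewidth computation and extremal
combinatorics. \emph{Combinatorica} 32, 289--308.

\bibitem[Gargano et~al.(1993)]{GarganoEtAl1993}
Gargano, L., J. K\"orner, and U. Vaccaro (1993). Sperner capacities.
\emph{Graphs and Combinatorics} 9, 31--46.

\bibitem[Gusfield(1987)]{Gusfield1987}
Gusfield, D. (1987). Three fast algorithms for four problems in stable marriage.
\emph{SIAM Journal on Computing} 16, 111--128.

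\bibitem[Hatfield and Kominers(2017)]{HatfieldKominers2017}
Hatfield, J.~W. and S.~D. Kominers (2017). Contract design and stability in
many-to-many matching. \emph{Games and Economic Behavior} 101, 78--97.

\bibitem[Hatfield and Milgrom(2005)]{HatfieldMilgrom2005}
Hatfield, J.~W. and P.~R. Milgrom (2005). Matching with contracts.
\emph{American Economic Review} 95, 913--935.

\bibitem[Horan and Manjunath(2022)]{HoranManjunath2022}
Horan, S. and V. Manjunath (2022). Lexicographic composition of choice functions.
arXiv preprint.

\bibitem[Irving and Leather(1986)]{IrvingLeather1986}
Irving, R.~W. and P. Leather (1986). The complexity of counting stable marriages.
\emph{SIAM Journal on Computing} 15, 655--667.

\bibitem[Kalyanasundaram and Schnitger(1992)]{KalyanasundaramSchnitger1992}
Kalyanasundaram, B. and G. Schnitger (1992). The probabilistic communication
complexity of set intersection. \emph{SIAM Journal on Discrete Mathematics} 5,
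545--557.

\bibitem[Karlin et~al.(2018)]{KarlinEtAl2018}
Karlin, A.~R., S. Oveis Gharan, and R. Weber (2018). A simply exponential upper
bound on the maximum number of stable matchings. In \emph{Proceedings of STOC
2018}, 920--925.

\bibitem[Kawarabayashi et~al.(2026)]{KawarabayashiEtAl2026}
Kawarabayashi, K., H. Wada, and M. Yoneda (2026). A sub-$3^n$ upper bound on the
number of stable matchings. arXiv:2611.06604.

\bibitem[Knuth(1976)]{Knuth1976}
Knuth, D.~E. (1976). \emph{Mariages stables et leurs relations avec d'autres
probl\`emes combinatoires}. Les Presses de l'Universit\'e de Montr\'eal.

\bibitem[Mart\'inez et~al.(2004)]{MartinezEtAl2004}
Mart\'inez, R., J. Mass\'o, A. Neme, and J. Oviedo (2004). An algorithm to
compute the full set of many-to-many stable matchings. \emph{Mathematical Social
Sciences} 47, 187--210.

\bibitem[Palmer and P\'alv\"olgyi(2022)]{PalmerPalvolgyi2022}
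Palmer, C. and D. P\'alv\"olgyi (2022). At most $3.55^n$ stable matchings. In
\emph{Proceedings of FOCS 2021}, 217--227.

\bibitem[Plott(1973)]{Plott1973}
Plott, C.~R. (1973). Path independence, rationality, and social choice.
\emph{Econometrica} 41, 1075--1091.

\bibitem[Razborov(1992)]{Razborov1992}
Razborov, A.~A. (1992). On the distributional complexity of disjointness.
\emph{Theoretical Computer Science} 106, 385--390.

\bibitem[Roth(1984)]{Roth1984}
Roth, A.~E. (1984). Stability and polarization of interests in job matching.
\emph{Econometrica} 52, 47--58.

\bibitem[Xu(2026)]{Xu2026}
Xu, H. (2026). Counting stable matchings: One-sided entropy and sharp stable-pair
bounds. arXiv:2612.30765.

\end{thebibliography}

\end{document}
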